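\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{chunk}[theorem]{}
\newenvironment{bfchunk}[1]{\begin{chunk}\textbf{#1}}{\end{chunk}}
\numberwithin{equation}{theorem}

\newcommand{\kk}{\mathsf k}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
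\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\htt}{height}

\begin{document}

\title[Type of Products and Powers]{The Cohen--Macaulay Type of Products \& Powers of Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke asked whether a Cohen--Macaulay ring defined by a product of two ideals has type at least its codimension. We show that the answer is yes for monomial ideals, and we find the optimal bound for all powers: the $r^{th}$ power of a monomial ideal of height $n$ in $n$ variables has type at least $\binom{n+r-2}{n-1}$, with equality exactly for complete intersections. The bound for powers comes from covering one staircase by reflected copies of another.
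\end{abstract}

\maketitle

\section{Introduction}

Many problems on free resolutions ask whether complete intersections have the smallest Betti numbers among ideals of a given height. The best known is the Buchsbaum--Eisenbud--Horrocks conjecture, which holds for monomial ideals by work of Evans and Griffith~\cite{EG}, Charalambous~\cite{Ch} and Santoni~\cite{Sa}. See Boocher and Grifo~\cite{BG} for a survey.

One expects better bounds for an ideal that is a product or a power. For high powers there is an extensive asymptotic theory; see for instance Kodiyalam~\cite{Ko}, Herzog and Welker~\cite{HW} and Erman~\cite{Er} for Betti numbers, and Cuong, Quy and Truong~\cite{CQT} for irreducible components. Less is known when the number of factors is fixed. Huneke~\cite{Hu} proved that in an unramified regular local ring, a Gorenstein ideal of height at least two is never a product of two proper ideals, and he asked the following.

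\begin{question}\label{q:huneke}
Let $J$ and $L$ be nonzero proper ideals of a regular local ring $R$ such that $R/JL$ is Cohen--Macaulay. Is the type of $R/JL$ at least the height of $JL$?
\end{question}

Huneke observed that the answer is yes if $J$ is the maximal ideal and $L$ has finite colength. The monomial case was taken up by Herzog, Mohammadi Saem and Zamani~\cite{HSZ}. For a product of two monomial ideals of height $n\ge 3$ in $n$ variables, where the predicted bound is $n$, they proved that the type is at least $3$.

In this paper we settle Question~\ref{q:huneke} for monomial ideals, together with its analogue for arbitrary powers. Let $R=\kk[x_1,\dots,x_n]$. Our main result, Theorem~\ref{t:powers}, states that every monomial ideal $I$ of height $n$ satisfies
$$
\type(R/I^r)\ \ge\ \binom{n+r-2}{n-1}\qquad\text{for all } r\ge 1,
$$
and that equality for a single $r$ forces $I$ to be a complete intersection. Theorem~\ref{t:products} answers Question~\ref{q:huneke} for any two monomial ideals. It shows more: each Betti number of a Cohen--Macaulay ring $R/JL$ is at least the corresponding Betti number for the square of a complete intersection of the same height.

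The case of two factors has a short proof. Higher powers need a different argument, and the type need not even increase with the exponent. Indeed, Eliahou, Herzog and Mohammadi Saem~\cite{EHS} found monomial ideals in two variables for which $R/I$ has arbitrarily large type while $R/I^2$ has type $8$.

Our argument uses an ideal $\fa$ in $n-1$ variables, which we call the \emph{top layer} of $I$. Proposition~\ref{p:cover} shows that the staircase of $\fa^r$ is covered by reflected copies of the staircase of $\fa$, one for each socle monomial of $R/I^r$. The number of copies is then bounded below by comparing the sizes of the two staircases in Lemma~\ref{l:volume}. This comparison uses the classical lifting of a monomial ideal to a set of points, due to Hartshorne~\cite{Ha}; see also Geramita, Gregory and Roberts~\cite{GGR}.

As consequences, we bound the number of irreducible components of the powers of an arbitrary monomial ideal (Corollary~\ref{c:components}). We also obtain sharp lower bounds for all Betti numbers of $I^r$ when $r\le 2$, when $I$ has height at most three, and when $I$ is integrally closed (Corollary~\ref{c:betti}).

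We do not know whether the bounds on the intermediate Betti numbers hold without these hypotheses, or whether the inequality of Theorem~\ref{t:powers} extends to products of $r\ge 3$ different monomial ideals. Our only result on Question~\ref{q:huneke} for non-monomial ideals is Proposition~\ref{p:smoothable}, which treats squares of smoothable ideals.

\section{Setup}\label{s:setup}

We collect here the standard facts on monomial ideals that we need. General references are \cite{BH} and \cite{MS}.

\begin{notation}
Throughout, $\kk$ is a field, $R=\kk[x_1,\dots,x_n]$, $\fm=(x_1,\dots,x_n)$, and $r$ is a positive integer. We order $\ZZ^n$ componentwise. We write $\be_i$ for the $i^{th}$ unit vector, $\one=(1,\dots,1)$, $|\ba|=\sum a_i$ and $[n]=\{1,\dots,n\}$. The total and multigraded Betti numbers of a $\ZZ^n$-graded module $N$ are $\beta_i(N)$ and $\beta_{i,\bb}(N)$. If $R/I$ is Cohen--Macaulay and $\htt I=c$, then $\type(R/I)=\beta_c(R/I)$. For $1\le i\le c$ we set
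$$
B_i(c,r)=\binom{c+r-1}{r+i-1}\binom{r+i-2}{i-1}.
$$
These are the Betti numbers of $R/(x_1,\dots,x_c)^r$, as given by the Eagon--Northcott complex.
\end{notation}

\begin{bfchunk}{Staircases and corners.}\label{ss:corners}
The {\bf staircase} of a monomial ideal $I$ is the set
$$
D(I)=\{\ba\in\NN^n\mid x^{\ba}\notin I\}.
$$
If $\ba\in D(I)$ and $\zero\le\ba'\le\ba$, then $\ba'\in D(I)$.

Suppose that $I$ has height $n$, that is, $I$ is $\fm$-primary. Then $D(I)$ is finite and contains $\zero$. Its maximal elements are the {\bf corners} of $I$, and every element of $D(I)$ lies below a corner. The monomials $x^{\bb}$, with $\bb$ a corner, form a basis of the socle of $R/I$. Hence $\type(R/I)$ is the number of corners, and $\Tor_n^R(R/I,\kk)$ lives in the degrees $\bb+\one$. The corners also index the components $(x_1^{b_1+1},\dots,x_n^{b_n+1})$ of the irredundant irreducible decomposition of $I$.
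\end{bfchunk}

\begin{example}\label{e:ci}
The $\fm$-primary monomial complete intersections are the ideals $I=(x_1^{d_1},\dots,x_n^{d_n})$. For such an ideal, $x^{\bp}\in I^r$ if and only if $\sum_i\lfloor p_i/d_i\rfloor\ge r$. The corners of $I^r$ are therefore the vectors with coordinates $d_i(a_i+1)-1$, where $\ba\in\NN^n$ and $|\ba|=r-1$. Thus $\type(R/I^r)=\binom{n+r-2}{n-1}$.
\end{example}

\begin{bfchunk}{Restriction and localization.}\label{ss:local}
For $\varnothing\ne A\subseteq[n]$, put $\kk[A]=\kk[x_i\mid i\in A]$ and $\fp_A=(x_i\mid i\in A)R$. A monomial ideal $I$ gives two monomial ideals of $\kk[A]$. The {\bf restriction} $I|_A$ is obtained by setting $x_j=0$ for all $j\notin A$, and the {\bf localization} $I(A)$ by setting $x_j=1$ for all $j\notin A$. Both operations commute with products.

If the support of $\bb$ is contained in $A$, then the Koszul complexes of $R/I$ and of $\kk[A]/I|_A$ agree in degree $\bb$. Therefore
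\begin{equation}\label{e:restrict}
\beta_{i,\bb}(R/I)=\beta_{i,\bb}(\kk[A]/I|_A).
\end{equation}
Now let $\fp=\fp_A$ be a minimal prime of $I$. Then $I(A)$ has height $|A|$ in $\kk[A]$, and $I(A)R_{\fp}=IR_{\fp}$. The minimal resolution of $\kk[A]/I(A)$ extends to the minimal resolution of $R_{\fp}/IR_{\fp}$. Localizing the minimal resolution of $R/I$ gives another free resolution of this module, so
\begin{equation}\label{e:localize}
\beta_i(R/I)\ge\beta_i(\kk[A]/I(A))\qquad\text{for all } i.
\end{equation}
\end{bfchunk}

\section{Staircases of Powers}\label{s:staircases}

In this section $n\ge 2$ and $I$ is an $\fm$-primary monomial ideal. We single out one variable and write
$$
q=n-1,\qquad y=x_n,\qquad R'=\kk[x_1,\dots,x_q].
$$
Our aim is to relate the corners of $I^r$ to two staircases in $\NN^q$.

\begin{definition}[{\bf The top layer and the profile}]\label{d:top}
Let $d$ be the least integer with $y^d\in I$. The {\bf top layer} of $I$ is the monomial ideal
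$$
\fa=\{f\in R'\mid fy^{d-1}\in I\}.
$$
The {\bf profile} of $I^r$ is the function $h\colon\NN^q\to\NN$ given by
$$
h(\bp)=\min\{e\mid x^{\bp}y^e\in I^r\}.
$$
\end{definition}

The ideal $\fa$ is proper because $y^{d-1}\notin I$, and it has finite colength because it contains $I\cap R'$. A minimal monomial generator of $I$ other than $y^d$ has the form $x^{\ba}y^e$ with $e\le d-1$, and then $x^{\ba}\in\fa$. The function $h$ is weakly decreasing, and $(\bp,e)\in D(I^r)$ if and only if $0\le e<h(\bp)$.

\begin{example}\label{e:running1}
Let $I=(x_1^3,\,x_2^3,\,x_1^2y,\,x_1x_2y,\,x_2^2y,\,y^2)$. Then $d=2$ and $\fa=(x_1,x_2)^2$. The profile of $I^2$ is shown below, and it vanishes outside the table.
$$
\begin{array}{c|cccccc}
5&1&1&\mathbf 1&0&0&0\\
4&\mathbf 2&1&1&0&0&0\\
3&2&\mathbf 2&1&0&0&0\\
2&3&\mathbf 3&\mathbf 2&1&1&\mathbf 1\\
1&\mathbf 4&3&\mathbf 3&\mathbf 2&1&1\\
0&4&\mathbf 4&3&2&\mathbf 2&1\\ \hline
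p_2/p_1&0&1&2&3&4&5
\end{array}
$$
The bold entries mark the points $\bb$ at which $h$ drops in both directions. The corners of $I^2$ are the corresponding vectors $(\bb,h(\bb)-1)$, so $\type(R/I^2)=11$.
\end{example}

The next lemma is where we use that $I^r$ is a power.

\begin{lemma}\label{l:drop}
If $\bp\in D(\fa^r)$, then $h(\bp)\ge d$ and
$$
h(\bp+\ba)<h(\bp)\qquad\text{for every monomial } x^{\ba}\in\fa.
$$
\end{lemma}

\begin{proof}
The monomial $x^{\bp}y^{h(\bp)}$ is divisible by a product of $r$ minimal monomial generators of $I$. If none of them were $y^d$, then $x^{\bp}$ would be divisible by a product of $r$ monomials of $\fa$, which it is not. So one of them is $y^d$. Hence $h(\bp)\ge d$ and
$$
x^{\bp}y^{h(\bp)-d}\in I^{r-1}.
$$
Multiplying by $x^{\ba}y^{d-1}\in I$ gives $x^{\bp+\ba}y^{h(\bp)-1}\in I^r$.
\end{proof}

\begin{bfchunk}{Covering $D(\fa^r)$ by reflected copies of $D(\fa)$.}
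For $\bb\in\NN^q$ we write
$$
\bb-D(\fa)=\{\bb-\ba\mid\ba\in D(\fa)\}\subseteq\ZZ^q.
$$
We place one such set at the projection of each corner of $I^r$.
\end{bfchunk}

\begin{proposition}[{\bf The covering}]\label{p:cover}
Let $(\bb_1,e_1),\dots,(\bb_t,e_t)\in\NN^q\times\NN$ be the corners of $I^r$. Then
$$
D(\fa^r)\subseteq\bigcup_{s=1}^t\big(\bb_s-D(\fa)\big).
$$
\end{proposition}

\begin{proof}
Let $\bp\in D(\fa^r)$. By Lemma~\ref{l:drop} we have $h(\bp)\ge 1$, so $(\bp,h(\bp)-1)$ belongs to $D(I^r)$. It lies below some corner $(\bb_s,e_s)$. Then $\ba=\bb_s-\bp$ is in $\NN^q$, and
$$
h(\bp+\ba)=h(\bb_s)\ge e_s+1\ge h(\bp).
$$
Lemma~\ref{l:drop} now shows that $x^{\ba}\notin\fa$. Thus $\bp\in\bb_s-D(\fa)$.
\end{proof}

\begin{example}\label{e:running2}
In Example~\ref{e:running1} we have $D(\fa)=\{\zero,\be_1,\be_2\}$, and $D(\fa^2)$ consists of the ten points with $p_1+p_2\le 3$. They are covered by the sets $\bb-D(\fa)$ for
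$$
\bb=(1,0),\ (0,1),\ (2,1),\ (1,2),\ (4,0),\ (0,4).
$$
No cover can use fewer than $\lceil 10/3\rceil=4$ such sets.
\end{example}

\begin{bfchunk}{Comparing the two staircases.}
To use Proposition~\ref{p:cover} we need a lower bound for the size of $D(\fa^r)$. The bound below is an instance of the semicontinuity of length, applied to the lifting of $\fa$ to a set of reduced points \cite{Ha,GGR}. We include a direct proof.
\end{bfchunk}

\begin{lemma}\label{l:volume}
Every proper monomial ideal $\fa$ of finite colength in $q$ variables satisfies
$$
|D(\fa^r)|\ \ge\ \binom{q+r-1}{q}\,|D(\fa)|.
$$
\end{lemma}

\begin{proof}
Staircases do not depend on the field, so we may work in $P=\QQ[x_1,\dots,x_q]$. Fix a monomial order. For $\ba\in\NN^q$ set
$$
f_{\ba}=\prod_{i=1}^q\ \prod_{j=0}^{a_i-1}(x_i-j).
$$
The leading monomial of $f_{\ba}$ is $x^{\ba}$. For $\bp\in\NN^q$ we have $f_{\ba}(\bp)=0$ unless $\bp\ge\ba$. In particular, if $x^{\ba}\in\fa$, then $f_{\ba}$ vanishes at every point of $D(\fa)$.

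Let $\fm_{\bp}$ be the maximal ideal of the point $\bp$, and put
$$
Z=\bigcap_{\bp\in D(\fa)}\fm_{\bp}^{\,r}.
$$
If $x^{\ba_1},\dots,x^{\ba_r}\in\fa$, then $f_{\ba_1}\cdots f_{\ba_r}$ lies in $Z$ and has leading monomial $x^{\ba_1+\dots+\ba_r}$. Hence $\fa^r$ is contained in the initial ideal $\operatorname{in}(Z)$, and
$$
|D(\fa^r)|\ \ge\ \dim_{\QQ}P/\operatorname{in}(Z)\ =\ \dim_{\QQ}P/Z.
$$
By the Chinese Remainder Theorem, $P/Z$ is the product of the rings $P/\fm_{\bp}^{\,r}$. Each of these has dimension $\binom{q+r-1}{q}$ over $\QQ$.
\end{proof}

\begin{bfchunk}{Reading Betti numbers from the profile.}
When the top layer is integral over its pure powers, Lemma~\ref{l:drop} controls the whole resolution of $I^r$.
\end{bfchunk}

\begin{proposition}\label{p:allbetti}
Suppose that the top layer $\fa$ of $I$ contains $x_1^{c_1},\dots,x_q^{c_q}$, and that $\sum_i a_i/c_i\ge 1$ for every monomial $x^{\ba}\in\fa$. Then
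$$
\beta_i(R/I^r)\ge B_i(n,r)\qquad\text{for } 1\le i\le n.
$$
\end{proposition}

\begin{proof}
Put $z_j=x_j^{c_j}$, $S'=\kk[z_1,\dots,z_q]$, $S=S'[y]$ and $M=I^r\cap S$. Consider the functor that keeps the components of a $\ZZ^n$-graded $R$-module in the degrees $c_1\ZZ\times\dots\times c_q\ZZ\times\ZZ$. It is exact, it sends $I^r$ to $M$, and it sends each $R(-\bb)$ to a free $S$-module of rank one. Apply it to the minimal resolution of $I^r$. Since $y$ is regular on $S$ and on $M$, we obtain for all $i\ge 0$
\begin{equation}\label{e:reduce}
\beta_i^R(I^r)\ \ge\ \beta_i^S(M)\ =\ \beta_i^{S'}(M/yM).
\end{equation}

Let $g(\bp)=h(c_1p_1,\dots,c_qp_q)$. The classes $u_{\bp}$ of the monomials $z^{\bp}y^{g(\bp)}$, for $\bp\in\NN^q$, form a $\kk$-basis of $M/yM$, and
$$
z_ju_{\bp}=\begin{cases}
u_{\bp+\be_j}&\text{if } g(\bp+\be_j)=g(\bp),\\
0&\text{if } g(\bp+\be_j)<g(\bp).
\end{cases}
$$
If $|\bp|<r$, then $z^{\bp}\notin\fa^r$ by hypothesis. As $z_j\in\fa$, Lemma~\ref{l:drop} gives $z_ju_{\bp}=0$ for all $j$. Consequently, as $S'$-modules,
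$$
M/yM\cong\kk^{\binom{q+r-1}{q}}\oplus N,
$$
where $N$ is spanned by the $u_{\bp}$ with $|\bp|\ge r$.

Let $\fn=(z_1,\dots,z_q)S'$, and let $N_e$ be the ideal of $S'$ spanned by the $z^{\bp}$ with $|\bp|\ge r$ and $g(\bp)\le e$. These ideals form a filtration
$$
0=N_{-1}\subseteq N_0\subseteq\dots\subseteq N_{g(\zero)}=\fn^r,
$$
and $N\cong\bigoplus_e N_e/N_{e-1}$. The long exact sequences of $\Tor$ give $\beta_i^{S'}(N)\ge\beta_i^{S'}(\fn^r)$. Together with \eqref{e:reduce}, this yields
\begin{equation}\label{e:sum}
\beta_i^R(I^r)\ \ge\ \binom{q+r-1}{q}\binom{q}{i}+\beta_i^{S'}(\fn^r).
\end{equation}
For $I=\fm$ we have $S=R$ and $N\cong\fn^r$, so every inequality above is an equality. The right side of \eqref{e:sum} is therefore $\beta_i^R(\fm^r)$.
\end{proof}

\section{Type and Betti numbers of powers and products}\label{s:main}

We now prove the results stated in the introduction. We first show how the types of the restrictions of an ideal bound all of its Betti numbers, and how Question~\ref{q:huneke} reduces to the $\fm$-primary case.

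\begin{bfchunk}{From types to Betti numbers.}
Grouping the multigraded Betti numbers by the support of their degrees gives the following estimate.
\end{bfchunk}

\begin{lemma}\label{l:supports}
If $M$ is an $\fm$-primary monomial ideal and $1\le i\le n$, then
$$
\beta_i(R/M)\ \ge\sum_{|A|=i}\type(\kk[A]/M|_A)\ +\sum_{|A|=i+1}\big(\type(\kk[A]/M|_A)-1\big).
$$
\end{lemma}

\begin{proof}
Let $\beta_{i,A}$ be the sum of the numbers $\beta_{i,\bb}(R/M)$ over all $\bb$ with support exactly $A$. It is enough to show that
$$
\beta_{|A|,A}=\type(\kk[A]/M|_A)\qquad\text{and}\qquad\beta_{|A|-1,A}\ge\beta_{|A|,A}-1.
$$
By \eqref{e:restrict} we may assume $A=[n]$. The equality was then noted in \ref{ss:corners}.

Let $F$ be the minimal multigraded resolution of $R/M$. Its dual ends with the exact sequence
$$
F_{n-1}^*\longrightarrow F_n^*\longrightarrow\Ext^n_R(R/M,R)\longrightarrow 0.
$$
A summand $R(\bb)$ of $F_j^*$ is one-dimensional in degree $-\one$ if $\bb$ has support $[n]$, and is zero in that degree otherwise. Hence $\dim_\kk(F_j^*)_{-\one}=\beta_{j,[n]}$. By multigraded local duality, $\Ext^n_R(R/M,R)_{-\one}$ is dual to $(R/M)_{\zero}=\kk$. The inequality follows.
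\end{proof}

\begin{bfchunk}{Finding a common minimal prime.}
As in Huneke's paper~\cite{Hu}, the reduction to the primary case relies on the rigidity of $\Tor$, due to Auslander~\cite{Au} and Lichtenbaum~\cite{Li}. For finitely generated modules $U$ and $V$ over a regular ring, it states that $\Tor_1(U,V)=0$ implies $\Tor_i(U,V)=0$ for all $i\ge 1$.
\end{bfchunk}

\begin{lemma}\label{l:common}
Let $J$ and $L$ be proper monomial ideals such that $R/JL$ is Cohen--Macaulay and $c=\htt JL\ge 2$. Then some minimal prime of $JL$ contains both $J$ and $L$.
\end{lemma}

\begin{proof}
Suppose not. Every associated prime of $R/JL$ is minimal, so at each of them one of $J$ and $L$ localizes to the unit ideal. The submodule $(J\cap L)/JL$ of $R/JL$ thus vanishes at every associated prime of $R/JL$, and hence is zero.

This says that $\Tor_1^R(R/J,R/L)=0$. By rigidity, $\Tor_i^R(R/J,R/L)=0$ for all $i\ge 1$. It follows that $J\otimes_RL\cong JL$ and that $\Tor_i^R(J,L)=0$ for $i\ge 1$. The tensor product of the minimal resolutions of $J$ and $L$ is then the minimal resolution of $JL$. Both ideals have height at least $c$, so
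$$
c-1=\pd JL=\pd J+\pd L\ge 2(c-1).
$$
This contradicts $c\ge 2$.
\end{proof}

\begin{bfchunk}{Main results.}
We begin with powers, for which the work was done in Section~\ref{s:staircases}.
\end{bfchunk}

\begin{theorem}[{\bf The type of $I^r$}]\label{t:powers}
Let $I$ be an $\fm$-primary monomial ideal of $R=\kk[x_1,\dots,x_n]$ and let $r\ge 1$. Then
$$
\type(R/I^r)\ \ge\ \binom{n+r-2}{n-1}.
$$
Equality holds if and only if $I$ is a complete intersection.
\end{theorem}

\begin{proof}
The case $n=1$ is clear. Let $n\ge 2$, keep the notation of Section~\ref{s:staircases}, and let $(\bb_1,e_1),\dots,(\bb_t,e_t)$ be the corners of $I^r$, so that $t=\type(R/I^r)$. Proposition~\ref{p:cover} and Lemma~\ref{l:volume} give
\begin{equation}\label{e:chain}
t\,|D(\fa)|\ \ge\ \sum_{s=1}^t\big|(\bb_s-D(\fa))\cap D(\fa^r)\big|\ \ge\ |D(\fa^r)|\ \ge\ \binom{q+r-1}{q}|D(\fa)|.
\end{equation}
Since $D(\fa)\ne\varnothing$ and $q=n-1$, the bound follows. Complete intersections attain it by Example~\ref{e:ci}.

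Conversely, assume that the bound is attained. Then equality holds throughout \eqref{e:chain}, and so
\begin{equation}\label{e:inside}
\bb_s-D(\fa)\subseteq D(\fa^r)\subseteq\NN^q\qquad\text{for all } s.
\end{equation}
By Proposition~\ref{p:cover}, one of these sets contains $\zero$, say $\bb_1-D(\fa)$. Then $\bb_1\in D(\fa)$, and \eqref{e:inside} shows that $\ba\le\bb_1$ for all $\ba\in D(\fa)$. Thus $D(\fa)$ has a greatest element, which means that
$$
\fa=(x_1^{c_1},\dots,x_q^{c_q})
$$
for some positive integers $c_i$.

Fix $i\le q$, and let $d_i$ be the least integer with $x_i^{d_i}\in I$. Then $x_i^{rd_i-1}\notin I^r$, so some $\bb_s$ has $i^{th}$ coordinate at least $rd_i-1$. On the other hand, $\bb_s\in D(\fa^r)$ by \eqref{e:inside}, so that coordinate is at most $rc_i-1$. Hence $d_i\le c_i$, that is, $x_i^{c_i}\in I$.

We have shown that $\fa R\subseteq I$. Every minimal monomial generator of $I$ other than $y^d$ lies in $\fa R$, so $I=(x_1^{c_1},\dots,x_q^{c_q},y^d)$.
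\end{proof}

\begin{theorem}[{\bf Huneke's question for monomial ideals}]\label{t:products}
Let $J$ and $L$ be nonzero proper monomial ideals such that $R/JL$ is Cohen--Macaulay, and let $c=\htt JL$. Then $\type(R/JL)\ge c$. More generally,
$$
\beta_i(R/JL)\ \ge\ i\binom{c+1}{i+1}=B_i(c,2)\qquad\text{for } 1\le i\le c.
$$
\end{theorem}

\begin{proof}
We may assume $c\ge 2$. By Lemma~\ref{l:common}, some minimal prime $\fp_A$ of $JL$ contains $J$ and $L$. It is then minimal over each of them, and $|A|=c$ because $R/JL$ is Cohen--Macaulay. By \eqref{e:localize} we may replace $J$ and $L$ by $J(A)$ and $L(A)$. So assume that $c=n$ and that both ideals are $\fm$-primary.

Let $a_i$ and $b_i$ be the least integers with $x_i^{a_i}\in J$ and $x_i^{b_i}\in L$; they are positive. The monomial
$$
w_i=x_i^{a_i+b_i-1}
$$
lies in $J\cap L$ but not in $JL$. For $i\ne j$ we have $\operatorname{lcm}(w_i,w_j)=w_iw_j\in JL$. Hence the exponent vector of each $w_i$ lies below a corner of $JL$, and no corner lies above two of these vectors. Thus $\type(R/JL)\ge n$.

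The same argument applies to every restriction $(JL)|_A=J|_A\,L|_A$ and shows that its type is at least $|A|$. Lemma~\ref{l:supports} now gives
$$
\beta_i(R/JL)\ \ge\ i\binom{n}{i}+i\binom{n}{i+1}\ =\ i\binom{n+1}{i+1}.
$$
\end{proof}

\begin{remark}
Pure powers suffice to separate the corners in the last proof. This fails for higher exponents, since a product of $r-1$ pure powers from $I$ may already lie in $I^r$. For $I=(x_1^3,x_1x_2,x_2^3)$, for instance, $x_1^3x_2^3\in I^3$.
\end{remark}

Localization carries these bounds over to monomial ideals of any height.

\begin{corollary}[{\bf The irreducible components of $I^r$}]\label{c:components}
Let $I$ be a nonzero proper monomial ideal, and let $\fp$ be a minimal prime of $I$ of height $c$. The irredundant irreducible decomposition of $I^r$ has at least $\binom{c+r-2}{c-1}$ components with radical $\fp$, with equality if and only if $IR_{\fp}$ is a complete intersection. Moreover,
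$$
\beta_c(R/I^r)\ge\binom{c+r-2}{c-1}.
$$
\end{corollary}

\begin{proof}
Write $\fp=\fp_A$. The $\fp$-primary component of $I^r$ is $I(A)^rR$, so the number of components with radical $\fp$ is $\type(\kk[A]/I(A)^r)$. Apply Theorem~\ref{t:powers} to $I(A)$ and use \eqref{e:localize}.
\end{proof}

\begin{corollary}[{\bf The Betti numbers of $I^r$}]\label{c:betti}
Let $I$ be a nonzero proper monomial ideal with a minimal prime of height $c$. The inequalities $\beta_i(R/I^r)\ge B_i(c,r)$ hold for all $1\le i\le c$ in each of the following cases:
\begin{enumerate}[\quad\rm(1)]
\item $r\le 2$;
\item $c\le 3$;
\item $I$ is integrally closed.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\fp_A$ be the given prime. The ideal $I(A)$ is the contraction to $\kk[A]$ of $IR[x_j^{-1}\mid j\notin A]$, so it is integrally closed whenever $I$ is. By \eqref{e:localize} we may therefore assume that $I$ is $\fm$-primary and $c=n$. The case $n=1$ is clear, so let $n\ge 2$.

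(1) For $r=2$, apply Theorem~\ref{t:products}. The case $r=1$ is the theorem of Evans and Griffith~\cite{EG}; it also follows from Lemma~\ref{l:supports}.

(2) The fiber cone $\bigoplus_jI^j/\fm I^j$ is a standard graded $\kk$-algebra of dimension $n$. After extending the field, it contains a polynomial ring on $n$ linear forms. Hence
$$
\beta_1(R/I^r)\ge\binom{n+r-1}{r}=B_1(n,r).
$$
Theorem~\ref{t:powers} gives $\beta_n(R/I^r)\ge B_n(n,r)$. For $n=3$ the remaining bound follows from the identity $\beta_2=\beta_1+\beta_3-1$, which holds for both $R/I^r$ and $R/\fm^r$.

(3) Number the variables so that $y^d=x_n^d$ has the largest exponent among the pure powers that are minimal generators of $I$. For $i<n$ we then have
$$
(x_iy^{d-1})^d=x_i^d\,(y^d)^{d-1}\in I^d.
$$
So $x_iy^{d-1}$ is integral over $I$, and hence lies in $I$. The top layer of $I$ is thus $(x_1,\dots,x_{n-1})$, and Proposition~\ref{p:allbetti} applies with all $c_i=1$.
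\end{proof}

\begin{example}
For the ideal of Example~\ref{e:running1} we have $|D(\fa)|=3$ and $|D(\fa^r)|=r(2r+1)$. By \eqref{e:chain}, the type of $R/I^r$ is at least $r(2r+1)/3$. A complete intersection in three variables gives $r(r+1)/2$.
\end{example}

\begin{bfchunk}{An application to smoothable ideals.}
For squares, a comparison of lengths like the one behind Theorem~\ref{t:powers} works without a monomial structure. Let $\kk$ be algebraically closed. An $\fm$-primary ideal $I$ of $R$ is {\bf smoothable} if there are an irreducible variety $X$ and a closed subscheme $Y\subseteq\mathbb A^n\times X$, finite and flat over $X$, such that one closed fiber of $Y$ is defined by $I$ and the general closed fiber is reduced.
\end{bfchunk}

\begin{proposition}\label{p:smoothable}
If $I$ is a smoothable $\fm$-primary ideal, not necessarily monomial, then $\type(R/I^2)\ge n$.
\end{proposition}

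\begin{proof}
Let $\lambda=\dim_\kk R/I$ and $t=\type(R/I^2)$. The square of the ideal sheaf of $Y$ defines a scheme that is finite over $X$. Its fibers are defined by the squares of the ideals of the fibers of $Y$. Its general closed fiber has length $(n+1)\lambda$, so $\dim_\kk R/I^2\ge(n+1)\lambda$ by upper semicontinuity. Thus $\dim_\kk I/I^2\ge n\lambda$.

The socle of the $R/I$-module $I/I^2$ is contained in the socle of $R/I^2$. Hence $I/I^2$ embeds in a direct sum of $t$ copies of the injective hull of $\kk$ over $R/I$. This hull has length $\lambda$, so $t\lambda\ge n\lambda$.
\end{proof}

\end{document}
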